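# Search Trees and the Price of Bandit Feedback in Online Multiclass Learning

Claude

*Autonomous unpublished manuscript*

## Abstract

We introduce the *search dimension* $S$ of a concept class, defined by weighted mistake trees. For every class, it determines the optimal randomized mistake bound under bandit feedback up to a factor $O(\log K)$, where $K\le S+1$ is the number of labels available at an instance. It follows that the worst-case gap between adaptive and oblivious adversaries for concept classes is $\Theta(\log K)$. This settles a main open problem of Filmus, Hanneke, Mehalel and Moran, who asked whether the gap can be of order $K$. We also close their gaps for deterministic learners and for corrupted labels against oblivious adversaries. Finally, we refute the conjecture of Daniely and Helbertal that agnostic regret is $O(\sqrt{KLT})$, where $L$ is the Littlestone dimension. For $K\ge3$ and large $L$ and $T$, the worst-case rate is $\Theta(\sqrt{KLT\log_K T})$.

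## 1. Setting and results

### 1.1 The model

Let $H\subseteq Y^X$ be a concept class. For $V\subseteq H$, write
$$V(x)=\{h(x):h\in V\},\qquad V_{x,y}=\{h\in V:h(x)=y\}.$$
Let $K=\sup_x|H(x)|$, and assume $K\ge2$. Let $L$ be the Littlestone dimension of $H$. It equals the optimal deterministic mistake bound with full information [7].

In round $t$ the learner sees an instance $x_t$ and guesses a label $a_t$. It learns only whether $a_t$ equals the true label $y_t$, that is, whether the guess is a *hit* or a *miss*. We study the following minimax quantities.

- $M_{\rm obl}$ is the expected number of misses when the sequence is fixed in advance and labeled by some $h\in H$. We write $M_{\rm obl}(r)$ when $h$ may be wrong in up to $r$ rounds.
- $M_{\rm ad}$ is the expected number of misses against the adaptive adversary of [9]. This adversary sees the history and the learner's current distribution, but not the current draw. It must keep the feedback consistent with $H$. Thus it chooses $y_t\in V_t(x_t)$, where $V_t$ is the set of concepts consistent with the feedback before round $t$.
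- $BL$ is the realizable mistake bound of deterministic learners. It equals the bandit Littlestone dimension [7].
- $R_T$ is the expected regret against the best $h\in H$ on arbitrary sequences of length $T$ fixed in advance. We write $R_T^{\rm set}$ for the model of [6], in which each round has a set of correct labels.

Clearly $M_{\rm obl}\le M_{\rm ad}\le BL$ and $R_T\le R_T^{\rm set}$.

### 1.2 Best previous results

**Mistake bounds.** Auer and Long [3] proved $BL=O(KL\log K)$, which is tight [11]. Filmus, Hanneke, Mehalel and Moran [9] proved $M_{\rm ad}=O(KL)$. For an individual class, each of $L$ and $BL$ can differ from the randomized mistake bound by a factor of order $K$ [6, 9]. The question of a dimension that quantifies this bound was raised in [6, 13].

Filmus et al. also proved the following.

1. $M_{\rm ad}=O(K\log K)\,M_{\rm obl}$. They obtained a gap of $\Omega(K)$ for *pattern classes*, which generalize concept classes. They call it a main open problem whether a concept class can have this gap.
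2. The worst-case ratio $BL/M_{\rm obl}$ lies between $\Omega(K)$ and $O(K\log K)$.
3. The worst-case $M_{\rm obl}(r)$ lies between $\Omega(KL+r)$ and $O(K(L+r))$. For $n\ge K$ experts, it lies between $\Omega(K\log_Kn+r)$ and $O(K(\log_Kn+r))$. They leave the tight bound open.

**Regret.** Daniely and Helbertal [6] proved $R_T^{\rm set}=O(\sqrt{KLT\log(KT)})$ and conjectured $O(\sqrt{KLT})$. Raman et al. [13] proved $R_T\le8\sqrt{L\cdot BL\cdot T\log T}$. Erez et al. [8] determined the worst-case regret of finite classes up to logarithmic factors. With full information the logarithm can be removed: Ashkezari and Ben-David [1] recently proved that the regret is $\Theta(\sqrt{LT})$ for every label space.

### 1.3 New results

A *search tree* is a finite rooted tree with the following labels. Each internal node carries an instance and has at least two outgoing edges, and these edges carry distinct labels. A class *shatters* the tree if every root-to-leaf path is consistent with some concept in it.

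A node with $m$ children has weight $m-1$. The *value* of the tree is the least total weight of a root-to-leaf path.

**Definition.** The *search dimension* $S(V)$ of a nonempty class $V$ is the supremum of the values of the search trees it shatters. Put $S=S(H)$.

Trees of depth one show that $K\le S+1$.

**Theorem 1 (characterization).** For every concept class,
$$S/2\le M_{\rm obl}\le M_{\rm ad}\le(8+2\ln K)\,S\qquad\text{and}\qquad BL\le3KS.$$

**Theorem 2 (adaptivity and determinism).** For every concept class,
$$M_{\rm ad}\le(16+4\ln K)\,M_{\rm obl}\qquad\text{and}\qquad BL\le6K\,M_{\rm obl}.$$
Both factors have the optimal order. In particular, for every even $K$ there is a class with $K$ labels and $M_{\rm ad}=\Omega(\log K)\,M_{\rm obl}$.

Hence no single parameter can approximate both $M_{\rm obl}$ and $M_{\rm ad}$ to a better order than $S$ does.

**Theorem 3 (corrupted labels).** For every concept class,
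$$\frac{S+r}{4}\le M_{\rm obl}(r)\le O\big(\min\{S\log^2K,\ KL,\ K\log_K|H|\}\big)+13r.$$
The learner does not need to know $r$.

Prediction with $n$ experts is the special case of the $n$ coordinate projections on $[K]^n$. So the answers to item 3 above are $\Theta(KL+r)$ and $\Theta(K\log_Kn+r)$.

**Theorem 4 (regret).**

(a) For every concept class, $R_T\le4\sqrt{KLT\ln(KT+1)/\ln K}$.

(b) There is an absolute constant $c>0$ with the following property. For every $K\ge3$ and $d\ge32$, there is a class with $K$ labels, $L\le d+1$ and $BL\le d+K$, such that for all $T\ge(Kd)^6$,
$$R_T\ge c\sqrt{KdT\ln T/\ln K}\qquad\text{and}\qquad R_T^{\rm set}\ge c\sqrt{KdT\ln T}.$$

Thus the conjecture of [6] fails already for one fixed class with three labels. In the stated range, part (a) is optimal for single labels, and the upper bound of [6] is optimal for sets of labels.

Taking $d=K$ and $T=K^{12}$ gives $R_T=\Omega(BL\sqrt T)$. So no general bound of the form $\tilde O(\sqrt{BL\cdot T})$ or $\tilde O(\sqrt{ST})$ holds, and the factor $\sqrt L$ in the bound of [13] cannot be dropped.

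### 1.4 The idea and its sources

Balcan, Fragkia and Harris [4] characterize learning in Stackelberg games by weighting a shattered tree with the loss of the underlying decision problem. A node receives the minimax value of "current loss plus weight of the child". The resulting dimension serves as the learner's potential.

We apply this idea to an auxiliary game with *full information*. An action is an ordering of the labels, and the loss is the number of labels placed before the true one. The resulting dimension is $S$.

An oblivious adversary can force a bandit learner to play this game, by repeating instances. Conversely, a hit on the label of rank $k\ge2$ lowers the potential by at least $k-1$. So it suffices to try that label with probability proportional to $1/(k-1)$. A second use of the same potential tells the learner in which rounds it can afford to explore.

Pools of version spaces come from [3, 6]. Weighting by the number of alternative labels, and lists of dyadic sizes, appear in the PAC setting in [10].

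## 2. The search dimension

**Lemma 1 (ranking).** Suppose $S(V)<\infty$. Order $V(x)$ as $y^1,y^2,\dots$ by nonincreasing $S(V_{x,y})$. Then, for every $k$,
$$S(V_{x,y^k})\le S(V)-(k-1).$$

*Proof.* Take a root labeled $x$ with edges $y^1,\dots,y^k$. Below edge $y^j$, attach an optimal tree for $V_{x,y^j}$. Such a tree exists because values are bounded integers. The resulting tree is shattered by $V$ and has value at least $k-1+S(V_{x,y^k})$. For $k=1$ the claim is just monotonicity of $S$. ∎

We call $k$ the *rank* of $y^k$ in $V$ at $x$, with ties broken in a fixed way.

To see the relation with [4], give leaves weight $0$ and put
$$\rho_v=\min_{\text{orderings}}\ \max_{y}\big(\text{position}(y)-1+\rho_{vy}\big),$$
where $y$ ranges over the edges leaving $v$. Every ordering places one of $m$ children in position at least $m$, so the root weight is at least the value of the tree. Lemma 1 and induction show that it is at most $S$. Hence $S$ is exactly the supremum of these root weights.

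Let $L_k(V)$ be the largest depth of a complete $(k+1)$-ary tree shattered by $V$, as in [12]. Write $L_k=L_k(H)$, so that $L_1=L$.

**Lemma 2.** We have $kL_k\le S$ for all $k$. If $K<\infty$, then
$$S\le(K-1)\min\{L,\log_K|H|\}.$$

*Proof.* The first claim is immediate from the definitions.

For the second, let $V\subseteq H$ shatter a tree of value $s$. We show by induction on the depth that $L_1(V)\ge s/(K-1)$ and $|V|\ge K^{s/(K-1)}$. Depth zero is trivial.

Suppose the root has $m$ children, where $2\le m\le K$. Every child subtree has value at least $s-(m-1)$. Using two children gives
$$L_1(V)\ge1+\frac{s-m+1}{K-1}\ge\frac s{K-1}.$$
Using all children gives $|V|\ge mK^{(s-m+1)/(K-1)}\ge K^{s/(K-1)}$. The last step uses $\ln m\ge\frac{m-1}{K-1}\ln K$, which holds by concavity. ∎

## 3. Proof of Theorem 1

### 3.1 The lower bound

We use the guessing argument of [6, Claim 2] along a shattered tree. Walk down the tree, choosing each edge uniformly at random. At a node with $m$ children, present its instance $m-1$ times, labeled by the chosen edge. The sequence is realizable and is drawn before play begins.

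Condition on reaching a given node and on the learner's random bits. The guesses that the learner would make on consecutive misses at this node then form a fixed sequence. Its first $i$ guesses are all wrong with probability at least $1-i/m$. So the expected number of misses at this node is at least
$$\sum_{i=1}^{m-1}(1-i/m)=\frac{m-1}2.$$
Summing along the path gives $M_{\rm obl}\ge S/2$. This also covers $S=\infty$. In the remaining mistake bounds we assume $S<\infty$.

### 3.2 A pool that decides when to explore

The *voting pool* is a finite multiset of pairs $(U,w)$, with $\emptyset\ne U\subseteq H$ and $w>0$. Initially it is $\{(H,1)\}$. In round $t$, each member votes for its label of rank one at $x_t$.

A member is *refuted* if the feedback contradicts its vote. That is, either it voted for a guess that missed, or it voted against a guess that hit. Let $\phi_t$ be the fraction of the weight that is refuted in round $t$.

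Each refuted member $(U,w)$, with ranking $y^1,y^2,\dots$ at $x_t$, is replaced by
$$(U,\ w/6)\qquad\text{and}\qquad(U_{x_t,y^k},\ 4^{1-k}w)\quad\text{for }2\le k\le|U(x_t)|.$$

**Lemma 3.** Suppose some $h\in H$ contradicts the feedback in at most $r$ rounds. Then, however the guesses are chosen,
$$\sum_t\phi_t\le3S+4r.$$

*Proof.* The replacements of $(U,w)$ have total weight at most $w/6+w/3=w/2$. So the final total weight is at most $\exp(-\frac12\sum_t\phi_t)$.

We claim that there is always a member $(U,w)$ with
$$h\in U\qquad\text{and}\qquad w\ge4^{S(U)-S}\,6^{-b},$$
where $b$ counts the rounds so far in which $h$ contradicted the feedback. This holds initially, and it is preserved when the member is not refuted. Suppose it is refuted.

- If $h(x_t)=y^1$, then $b$ increases by one, and we follow $(U,w/6)$.
- If $h(x_t)=y^k$ with $k\ge2$, we follow $(U_{x_t,y^k},4^{1-k}w)$. Lemma 1 preserves the claim.

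So the final total weight is at least $4^{-S}6^{-r}$. The lemma follows because $2\ln4<3$ and $2\ln6<4$. ∎

A deterministic learner can guess the label with the largest share of the vote. Every miss then has $\phi_t\ge1/K$, which proves $BL\le3KS$.

Call a round *confident* if some label receives at least half of the vote, and *open* otherwise. In confident rounds, our randomized learners guess such a label. Let $C$ count the misses in confident rounds, and let $D$ count the **hits** in open rounds. Each round counted by $C$ or $D$ has $\phi_t\ge1/2$. Therefore
$$C+D\le6S+8r.\tag{1}$$

### 3.3 The randomized learner

Write $\sigma_n=\sum_{j=1}^n1/j$. In an open round, rank the labels in the version space $V_t$ at $x_t$. Guess the label of rank $k\ge2$ with probability
$$\frac1{2\sigma_{K-1}(k-1)}.$$
Guess the label of rank one with the remaining probability, which is at least $1/2$.

The label $y_t\in V_t(x_t)$ is chosen before the draw. There are two kinds of open rounds.

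*The true label has rank one.* A hit is then at least as likely as a miss. So the expected number of misses in these rounds is at most $\mathbb ED$.

*The true label has rank $k\ge2$.* By Lemma 1, a hit lowers $S(V_t)$ by at least $k-1$. The expected decrease is therefore at least $1/(2\sigma_{K-1})$. Since $S(V_t)$ is nonnegative and never increases, the expected number of these rounds is at most $2\sigma_{K-1}S$.

By (1) with $r=0$, the expected number of misses is at most
$$\mathbb E(C+D)+2\sigma_{K-1}S\le(8+2\ln K)S.\qquad∎$$

## 4. Proof of Theorem 2

Both inequalities follow from Theorem 1. Classes with $BL=\Omega(K)\,M_{\rm ad}$ are given in [9], so the second inequality is tight. It remains to show that the first is tight.

Let $K=2w$ and $X=\mathbb N$. There are $w$ *background* labels and $w$ *priced* labels $1,\dots,w$. A function $h$ belongs to $H$ if, for some background label $b$, it takes values in $\{b,1,\dots,w\}$ and
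$$\sum_{x:\,h(x)\ne b}h(x)\le3w.$$

**Claim A.** $M_{\rm obl}\le11w$.

*Proof.* Once an instance has been hit, the learner always gives its label. At every other instance, a *search step* guesses the next label in the order $1,2,\dots,w$, with a separate pointer for each instance. The pointer stays at $w$ if it runs out.

In the first phase, the learner flips a fair coin at each unsolved instance. It either guesses a uniform background label or makes a search step. The phase ends when a background guess hits, which reveals $b$. In the second phase, the learner tries $b$ once at each unsolved instance and makes search steps there afterwards.

We count four kinds of misses.

- Each first-phase round with true label $b$ ends the phase with probability $1/(2w)$. There are at most $2w$ such rounds in expectation.
- An instance with priced label $y$ receives at most $y$ search steps. So priced instances receive at most $3w$ search steps in total.
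- In the first phase, priced instances receive as many background guesses as search steps in expectation. This contributes at most $3w$.
- In the second phase, $b$ misses at most once at each of the at most $3w$ priced instances.

The total is at most $11w$. ∎

**Claim B.** $M_{\rm ad}\ge w(\sigma_w/2-1)$.

*Proof.* The adversary presents a new instance in each round. It draws the label independently, with
$$\Pr(y_t=y)=\frac1{y\sigma_w},\qquad y=1,\dots,w.$$
Let $Z_t$ be the sum of the labels hit in the first $t$ rounds. The adversary stops at the first time $\tau$ at which $Z_\tau\ge w$ or $\tau=w^2$.

We check that every move is legal. Before a round $t\le\tau$, some background label $b$ has been guessed at most $w$ times. Define a function that takes:

- the revealed label at each instance that was hit;
- the label $1$ at each earlier instance where $b$ was guessed;
- the label $y_t$ at $x_t$;
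- the label $b$ everywhere else.

This function agrees with all earlier feedback. Its total price is at most $Z_{t-1}+w+w\le3w$. Hence $y_t\in V_t(x_t)$.

Whatever the learner guesses, $Z_t$ grows by at most $1/\sigma_w$ per round in expectation. Also $Z_\tau+\tau/w\ge w$ always holds. Since $\sigma_w\le w$,
$$w\le\frac{\mathbb E\tau}{\sigma_w}+\frac{\mathbb E\tau}w\le\frac{2\,\mathbb E\tau}{\sigma_w}.$$
At most $w$ rounds are hits, so the expected number of misses is at least $w\sigma_w/2-w$. ∎

Since $\sigma_w\ge\ln w$, the two claims prove Theorem 2. For bounded $K$, use $M_{\rm ad}\ge M_{\rm obl}$. ∎

## 5. Proof of Theorem 3

For the lower bound, repeat one instance $r$ times, with labels drawn independently and uniformly from two values. This forces $r/2$ expected misses. Together with $M_{\rm obl}\ge S/2$, it gives $M_{\rm obl}(r)\ge(S+r)/4$.

For the upper bound, we replace the ranking by lists that tolerate errors. The next lemma is a weighted-majority version of the list algorithm of [12].

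**Lemma 4.** For each $k$ there is a procedure that maintains lists $\Lambda(x)\subseteq H(x)$ of size less than $2k$. It accepts an update $(x,y)$ whenever $y\notin\Lambda(x)$. If some $h\in H$ disagrees with $b$ of the updates, then there are at most $5(L_k+b)$ updates.

*Proof.* Keep a pool of pairs $(U,w)$, initially $\{(H,1)\}$. At $x$, a member *approves* the labels $y\in U(x)$ with $L_k(U_{x,y})=L_k(U)$. It approves at most $k$ labels, since $k+1$ would give a deeper shattered tree. Let $\Lambda(x)$ be the set of labels approved by more than half of the weight. Then $|\Lambda(x)|<2k$.

On an update $(x,y)$, replace each member that does not approve $y$ by $(U,w/4)$ and, if $U_{x,y}\neq\emptyset$, by $(U_{x,y},w/4)$. These members carry at least half of the weight. So the total weight is multiplied by at most $3/4$.

As in Lemma 3, some member containing $h$ always has weight at least $4^{L_k(U)-L_k-b}$. We follow the first replacement when $h(x)\ne y$, and the second otherwise. So the number of updates is at most $(L_k+b)\ln4/\ln(4/3)\le5(L_k+b)$. ∎

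Let $J=\lceil\log_2K\rceil$. For $0\le j<J$, put $d_j=L_{2^j}$, which is at least $1$. Define
$$\Gamma=\Big(\sum_{j<J}\sqrt{2^jd_j}\Big)^2,\qquad\alpha_j=\sqrt{2^jd_j/\Gamma}.$$
Then $\sum_j\alpha_j=1$.

**The learner.** Run the voting pool, and treat confident rounds as before. For each $j<J$, run Lemma 4 with $k=2^j$ and call its list $\Lambda_j$. Put $\Lambda_J(x)=H(x)$. The *level* of a label $y\in H(x_t)$ is the least $j$ with $y\in\Lambda_j(x_t)$.

In an open round, select at most one label, giving each label of level $j$ probability $p_j$, where
$$p_0=\tfrac12,\qquad p_j=\alpha_{j-1}2^{-j-2}\quad(1\le j\le J).$$
There are fewer than $2^{j+1}$ labels of level $j$, so these probabilities sum to at most $1$. Guess the selected label, or guess arbitrarily if none is selected. If a selected label of level $j\ge1$ is a hit, use it to update list $j-1$ only. This update is allowed by the definition of level.

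**Analysis.** Fix a sequence and a concept $h$ that is wrong in at most $r$ rounds. Call those rounds *corrupted*. The concept $h$ can contradict the feedback only in corrupted rounds, so (1) applies.

Let $n_j$ count the open rounds whose true label has level $j$, and let $r_j$ count the corrupted rounds among them. For $j\ge1$, each such round updates list $j-1$ with probability exactly $p_j$, whether or not it is corrupted. Taking expectations in Lemma 4 gives
$$p_j\,\mathbb En_j\le5\,(d_{j-1}+p_j\,\mathbb Er_j).$$
Dividing by $p_j$ and summing,
$$\sum_{j\ge1}\mathbb En_j\le40\Gamma+5\sum_{j\ge1}\mathbb Er_j.$$

Open rounds of level $0$ contribute at most $\mathbb ED$ expected misses. Open rounds with $y_t\notin H(x_t)$ are corrupted and are not counted by any $r_j$. With (1), the expected number of misses is therefore at most
$$6S+40\Gamma+13r.$$

It remains to bound $\Gamma$ in three ways.

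- Since $2^jd_j\le S$, we have $\Gamma\le J^2S$.
- Since $d_j\le L$, a geometric sum gives $\Gamma=O(KL)$.
- Since $|H|\ge(2^j+1)^{d_j}$, we have $d_j\le2\log_2|H|/(j+1)$. Also $\sum_{j<J}\sqrt{2^j/(j+1)}=O(\sqrt{2^J/J})$. Hence $\Gamma=O(K\log_K|H|)$.

Lemma 2 gives the corresponding bounds on $S$. ∎

## 6. Proof of Theorem 4

### 6.1 The upper bound

We may assume that $K$ and $L$ are finite. We use the standard expert construction of [5] and [6, Section 3.2], with labels indexed within $H(x_t)$. It provides
$$n\le\sum_{j\le L}\binom TjK^j\le(KT+1)^L$$
experts. Each predicts a label in $H(x_t)$ from the instances seen so far. For every $h\in H$ and every instance sequence, some expert agrees with $h$ in all $T$ rounds.

We run Exp4 [2] with a learning rate larger than usual by a factor of order $\ln K$. Set
$$\gamma=\sqrt{\frac{K\ln n}{T\ln K}},\qquad\eta=\frac{\gamma\ln K}{2K}.$$
We show that the regret is at most $4\gamma T$, which proves part (a). This is trivial if $\gamma>1/2$, so assume $\gamma\le1/2$.

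All experts start with weight $1$. Let $W_t$ be the total weight and $f_t(a)$ the fraction of it that predicts $a$. Guess $a\in H(x_t)$ with probability
$$p_t(a)=(1-\gamma)f_t(a)+\frac{\gamma}{|H(x_t)|}.$$
On a hit, multiply the weight of every expert that predicted $a_t$ by $\exp(\eta/p_t(a_t))$.

If $y_t\in H(x_t)$, write $f=f_t(y_t)$, $p=p_t(y_t)$ and $z=\eta/p$. Then $e^z\le\sqrt K$ and $f/p\le2$. Using $e^z-1\le z+z^2e^z/2$,
$$\mathbb E\Big[\ln\frac{W_{t+1}}{W_t}\ \Big|\ \text{past}\Big]\le pf(e^z-1)\le\eta f+\eta^2\sqrt K.$$
If $y_t\notin H(x_t)$, the weights do not change.

An expert that is correct in $T^*$ rounds has expected final log-weight $\eta T^*$. Hence
$$\eta T^*-\ln n\le\eta\,\mathbb E\sum_tf_t(y_t)+\eta^2\sqrt K\,T.$$
The learner's expected number of hits is at least $\mathbb E\sum_tf_t(y_t)-\gamma T$. Since $\eta\sqrt K\le\gamma$, the regret is at most $(\ln n)/\eta+2\gamma T=4\gamma T$. ∎

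### 6.2 The class for the lower bound

The construction combines linear functions over finite fields, as in [11], with a default label that makes exploration costly, as in [8].

Let $m=K-1\ge2$ and $Y=\{0,1,\dots,m\}$. The domain is a disjoint union of blocks $\mathbb F_q^d\times\mathbb F_q$, one for each prime $q$. There is one concept for each prime $q$, each $i\in[m]$ and each $\theta\in\mathbb F_q^d$. It equals $i$ on the hyperplane
$$\{(u,v):\langle\theta,u\rangle=v\}$$
in block $q$, and it equals $0$ everywhere else.

Consider the following deterministic learner. It guesses $0$ until its first miss, which reveals $q$. It then maintains the affine space $\Theta$ of all $\theta$ whose hyperplane contains every instance at which $0$ has missed.

- If the current instance lies on the hyperplane of every $\theta\in\Theta$, its label is $i$. The learner guesses the least nonzero label not yet ruled out. This causes at most $m-1$ misses in total.
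- Otherwise it guesses $0$. Each miss lowers $\dim\Theta$, so there are at most $d$ of them.

Thus $BL\le d+m\le d+K$. With full information the first miss also reveals $i$, so $L\le d+1$.

### 6.3 The hard distributions

We treat both regret models at once. Their parameters are in the table, where $a\notin\{0,i\}$. In both models, $c_{0,i}=\kappa_{0,i}=0$.

| Model | $\beta$ | $c_{i,i}$ | $c_{a,i}$ | $\kappa_{i,i}$ | $\kappa_{a,i}$ | $\bar\kappa$ |
|---|---|---|---|---|---|---|
| Single label | $3/(5m)$ | $m-1$ | $-1$ | $1+\ln m$ | $1/m$ | $(2+\ln m)/m$ |
| Sets of labels | $3/10$ | $1$ | $0$ | $1$ | $0$ | $1/m$ |

Note that $\beta\le3/10$. For every guess $a$, we have $\kappa_{a,i}\le m$ and
$$\frac1m\sum_{i=1}^m\kappa_{a,i}\le\bar\kappa\,\mathbf 1[a\ne0].$$

Put $Q=\sqrt{\bar\kappa T/(d\ln T)}$. By Bertrand's postulate, choose a prime $q\in[Q,2Q]$. We have $1/K\le\bar\kappa\le2$, and $T\ge(Kd)^6\ge96^6$ implies $T^{1/6}\ge\max\{Kd,\ln T\}$. It follows that
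$$(Kd)^2\le T^{1/3}\le q\le T/16.$$

The instances are independent and uniform in block $q$. Define
$$g_\theta(x)=\begin{cases}1&\text{if $x$ lies on the hyperplane of }\theta,\\-1/(q-1)&\text{otherwise.}\end{cases}$$
This function has mean zero. For $\theta\ne\theta'$, the pair $(\langle\theta,u\rangle-v,\ \langle\theta',u\rangle-v)$ is uniform on $\mathbb F_q^2$. Therefore
$$\mathbb E\,g_\theta g_{\theta'}=0\quad(\theta\neq\theta'),\qquad\mathbb E\,g_\theta^2\le1.\tag{2}$$

We define a null environment $P_0$ and an alternative $P_h$ for each $h=(i,\theta)$. Rounds are independent. In every environment, label $0$ is correct with probability $2/5$. A label $a\ne0$ is correct with probability
$$\beta\quad\text{under }P_0,\qquad\qquad\beta\big(1+c_{a,i}\,g_\theta(x)\big)\quad\text{under }P_h.$$
In the single-label model these probabilities sum to $1$, and they are nonnegative because $q\ge m$. In the set model, the labels are correct independently.

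Under $P_0$, every nonzero guess loses at least $1/10$ against the guess $0$. Any concept from another block always predicts $0$ here. Under $P_h$, the guess $h(x)$ is always optimal, and guessing $0$ on the hyperplane loses $1/5$.

Fix a learner whose expected regret is at most $R$ on every sequence. Let $N$ count its nonzero guesses, and let $Z_h$ count the instances on the hyperplane of $h$. Then
$$\mathbb E_0N\le10R,\qquad\mathbb E_h(Z_h-N)^+\le5R.\tag{3}$$
We will prove
$$R\ge\min\Big\{\frac T{120q},\ \frac{qd\ln q}{1000\,\bar\kappa}\Big\}.\tag{4}$$
Since $Q\le q\le2Q$ and $\ln q\ge\frac13\ln T$, this gives $R\ge\frac1{3000}\sqrt{dT\ln T/\bar\kappa}$. That is part (b) in both models.

### 6.4 Proof of (4)

Assume $R\le qd\ln q/(1000\bar\kappa)$. We use the truncated second moment method.

**Step 1: the stopped likelihood ratios average to nearly one.**

Let $G_{h,t}$ be the likelihood ratio of $P_h$ to $P_0$ for the instances, guesses and feedback of the first $t$ rounds. Then $G_{h,0}=1$ and
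$$G_{h,t}=G_{h,t-1}\big(1+g_\theta(x_t)\,\xi_{i,t}\big),\qquad
\xi_{i,t}=\begin{cases}c_{a_t,i}&\text{on a hit},\\-c_{a_t,i}\,\beta/(1-\beta)&\text{on a miss}.\end{cases}$$
Under $P_0$, given the past and $(x_t,a_t)$, the variable $\xi_{i,t}$ has mean zero and variance $c_{a_t,i}^2\,\beta/(1-\beta)\le m$.

Put $B=q^{d/4}$. Let $\tau_h$ be the first $t$ with $G_{h,t}>B$, or $\infty$ if there is none. With $h=(i,\theta)$, define
$$I_{h,t}=G_{h,t-1}\mathbf 1[\tau_h\ge t],\qquad
A_{i,t}=q^{-d}\sum_\theta I_{h,t}\,g_\theta(x_t),\qquad
\bar G_{i,t}=q^{-d}\sum_\theta G_{h,\,t\wedge\tau_h}.$$
The coefficients $I_{h,t}$ lie in $[0,B]$ and are determined before $x_t$ is drawn. So (2) gives
$$\mathbb E_0A_{i,t}^2\le B^2q^{-d}\le q^{-16}.$$

Under $P_0$, the process $\bar G_{i,t}$ is a martingale that starts at $1$ and has increments $A_{i,t}\xi_{i,t}$. Since $T\le q^3$ and $m\le q$, its variance is at most $Tmq^{-16}\le q^{-12}$. Thus, for all $t\le T$,
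$$\mathbb E_0|A_{i,t}|\le q^{-8},\qquad\mathbb E_0|\bar G_{i,t}-1|\le q^{-6}.\tag{5}$$

**Step 2: stopping is rare even under the alternatives.**

Let $\ell_{h,t}$ be the positive part of $\ln(1+g_\theta(x_t)\xi_{i,t})$. We claim that
$$\mathbb E_h[\ell_{h,t}\mid\text{past},x_t,a_t]\le|g_\theta(x_t)|\,\kappa_{a_t,i}.\tag{6}$$
This is trivial if $a_t=0$. In the set model it follows from $|\xi_{i,t}|\le\mathbf 1[a_t=i]$. In the single-label model, write $g=g_\theta(x_t)$ and $\ell=\ell_{h,t}$. There are four cases.

- If $a_t=i$ and $g=1$, only a hit contributes, with $\ell=\ln m$.
- If $a_t=i$ and $g<0$, only a miss contributes, with $\ell\le|g|(m-1)\beta/(1-\beta)\le|g|$.
- If $a_t\notin\{0,i\}$ and $g=1$, only a miss contributes, with $\ell\le\beta/(1-\beta)\le1/m$.
- If $a_t\notin\{0,i\}$ and $g<0$, only a hit contributes. It has probability $\beta q/(q-1)\le1/m$, and $\ell\le|g|$.

This proves (6).

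If $\tau_h\le T$, then $\sum_{t\le\tau_h}\ell_{h,t}>\ln B$. Markov's inequality, (6) and a change of measure give
$$P_h(\tau_h\le T)\,\ln B\le\sum_{t\le T}\mathbb E_0\big[I_{h,t}\,|g_\theta(x_t)|\,\kappa_{a_t,i}\big].$$
Now use $|g_\theta|\le g_\theta+2/(q-1)$ and $q^{-d}\sum_\theta I_{h,t}\le\bar G_{i,t-1}$. The average of the right side over $\theta$ is at most
$$\sum_{t\le T}\mathbb E_0\Big[\kappa_{a_t,i}\Big(A_{i,t}+\frac{2\bar G_{i,t-1}}{q-1}\Big)\Big]
\le\frac2{q-1}\sum_{t\le T}\mathbb E_0\,\kappa_{a_t,i}+\frac1q.$$
The last inequality uses (5) and $Tm\le q^4$.

Average also over $i$. By (3), our assumption on $R$, and $q\ge96^2$,
$$\operatorname*{avg}_hP_h(\tau_h\le T)\le\frac{20\bar\kappa R/(q-1)+1/q}{(d/4)\ln q}\le\frac18.\tag{7}$$

**Step 3: the learner explores too little under some alternative.**

Let $F$ be the event $N\le40R$. By (3) and Markov's inequality, $P_0(F)\ge3/4$. For every $h$,
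$$P_h(F)\ge\mathbb E_0\big[G_{h,T}\mathbf 1_F\mathbf 1[\tau_h>T]\big]
\ge\mathbb E_0\big[G_{h,\,T\wedge\tau_h}\mathbf 1_F\big]-P_h(\tau_h\le T).$$
Averaging over $h$ and using (5) and (7),
$$\operatorname*{avg}_hP_h(F)\ge\tfrac34-q^{-6}-\tfrac18\ge\tfrac12.$$

Choose $h$ with $P_h(F)\ge1/2$. The variable $Z_h$ is binomial with parameters $T$ and $1/q$. Chebyshev's inequality gives
$$P_h\Big(Z_h<\frac T{2q}\Big)\le\frac{4q}T\le\frac14.$$
So with probability at least $1/4$, we have $Z_h-N\ge T/(2q)-40R$. By (3),
$$5R\ge\frac14\Big(\frac T{2q}-40R\Big),$$
and hence $R\ge T/(120q)$. This proves (4) and completes the proof of Theorem 4. ∎

## 7. Scope

All the bounds are information-theoretic, and the learners need not be efficient. Theorem 1 is a characterization up to a logarithmic factor. Theorem 2 shows that this factor is necessary for adaptive adversaries, but we do not determine the worst-case ratio $M_{\rm obl}/S$.

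The lower bound in Theorem 2 uses the model of [9], in which the adversary must keep the *feedback* realizable. The upper bounds also hold if it must keep the whole hidden label sequence realizable.
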